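# Optimal smoothing, global solutions and failure of the flow property for the stochastic modulated KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic KdV equation with irregularly modulated dispersion and multiplicative noise. For fractional noise with Hurst index $\beta>1/2$ we determine the optimal smoothing exponent. It is more than three times the one obtained by Chapouto, Gubinelli, Li, Li and Oh, and it enlarges their well-posedness range accordingly. For white-in-time noise we remove their regularization of the noise term and prove global well-posedness, in arbitrarily negative Sobolev spaces if the modulation is irregular enough and the noise is smooth enough in space. We also construct a pathwise local flow that loses arbitrarily little regularity, and we prove that some loss is unavoidable. The global result improves the known range even without noise.

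## 1. Introduction

### 1.1. Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $e_n=e^{inx}$. Throughout, $H^s$ is the space of real **mean-zero** distributions with $\|f\|_s^2=\sum_{n\ne0}|n|^{2s}|\hat f(n)|^2<\infty$. Operators are extended complex-linearly. Let $\Pi$ be the projection onto nonzero frequencies. We study
$$
\partial_tu+\partial_x^3u\cdot\dot w=\partial_xu^2+\Pi\,(u\,\partial_t\mathcal W),\qquad \mathcal W=\sum_{k\in\mathbb Z}\phi_kB_k(t)e_k. \tag{1.1}
$$
The $B_k$ are complex fractional Brownian motions of Hurst index $\beta\in[\frac12,1)$, independent apart from the relation $B_{-k}=\overline{B_k}$. We assume $\phi_{-k}=\overline{\phi_k}$ and $\sum_k\langle k\rangle^{2\sigma}|\phi_k|^2<\infty$.

The modulation $w$ is a deterministic continuous function with $w(0)=0$. It is *$(\rho,\gamma)$-irregular* in the sense of [4], with $\rho\ge\frac12$ and $\frac12<\gamma<1$. This means that
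$$
\Phi_{t,r}(\xi):=\int_r^te^{i\xi w(t')}dt',\qquad |\Phi_{t,r}(\xi)|\le C_T\langle\xi\rangle^{-\rho}|t-r|^\gamma\quad(0\le r\le t\le T). \tag{1.2}
$$
Put $U_t=e^{-w(t)\partial_x^3}$ and $v_t=U_t^{-1}u(t)$. As in [1], equation (1.1) means
$$
v_t=u_0+\int_0^tX_{dr}(v_r,v_r)+\int_0^tY_{dr}v_r, \tag{1.3}
$$
where the bilinear operator $X$ and the matrix of the linear operator $Y$ are
$$
\widehat{X_{t,r}(f,g)}(n)=in\sum_{n_1+n_2=n}\Phi_{t,r}(-3nn_1n_2)\hat f(n_1)\hat g(n_2),
$$
$$
Y_{t,r}(n,m)=\phi_{n-m}\int_r^te^{-i(n^3-m^3)w}\,dB_{n-m}\qquad(n,m\neq0).
$$
The first integral in (1.3) is a Young integral. The second is a Young integral if $\beta>\frac12$ and an Itô integral if $\beta=\frac12$.

### 1.2. Known results

**No noise.** Chouk, Gubinelli, Li, Li and Oh [2] proved local well-posedness in $H^s$ for
$$
s\ge-\rho,\qquad s>\tfrac32-3\rho. \tag{1.4}
$$
The best global result is due to Greco, Gubinelli, Liu and Oh [3]. For $\rho>\frac12$ it covers $s\ge-\rho$, $s>-\gamma(3\rho-\frac32)$, except when $\gamma<\frac{\sqrt5-1}2$ and $\rho\ge\frac{3(1-\gamma)^2}{2(1-\gamma-\gamma^2)}$. In that case it requires
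$$
s>-\frac{4\rho(2\gamma-1)+3(1-\gamma)^2}{2(3\gamma-1-\gamma^2)}. \tag{1.5}
$$

**Fractional noise.** For $\mu>0$ consider the condition
$$
s>-\sigma-3\mu,\qquad s_0<\min\{s+2\mu,\ \sigma+3\mu,\ s+\sigma+3\mu\}. \tag{$C_\mu$}
$$
Let $\phi_0=0$ and $\mu_0=\frac13\rho(2\beta-1)$. Chapouto, Gubinelli, Li, Li and Oh [1, Theorems 1.4 and 1.6] proved that $Y$ is a Young driver from $H^s$ to $H^{s_0}$ under $(C_{\mu_0})$. They deduced pathwise local well-posedness under (1.4) and $|s|<\sigma+3\mu_0$.

**White-in-time noise.** In [1, Theorem 1.13], pathwise local well-posedness is proved after applying $\langle\partial_x\rangle^{-\varepsilon_0}$, $\varepsilon_0>0$, to the noise term. Remark 1.14 there indicates a local Itô theory. Remark 1.16 announces a local pathwise result for $\varepsilon_0=0$, based on an infinite iteration of the Duhamel formula. I know of no available proof of that result, and of no global result for (1.1).

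### 1.3. New results

For $\frac12<\beta<1$ set
$$
\mu_*=\rho\min\Big\{1,\frac{2\beta-1}{2-2\gamma}\Big\},\qquad \lambda=\sigma+3\mu_*.
$$
We always have $\mu_*>3\mu_0$.

**Theorem 1 (fractional noise).** *Let $\frac12<\beta<1$.*

*(a) Suppose $\phi_0=0$ and $(C_{\mu_*})$ holds. Then there is $\gamma_0>\frac12$ such that almost surely $Y\in C^{\gamma_0}([0,T];\mathcal L(H^s,H^{s_0}))$ for all $T$. If $(C_\mu)$ holds with $0<\mu<\mu_*$, every $\gamma_0<\beta-(1-\gamma)\mu/\rho$ is allowed.*

*(b) Suppose (1.4) holds and $|s|<\lambda$, with $\phi_0$ arbitrary. There is $\alpha>\frac12$ such that almost surely, for every $u_0\in H^s$, equation (1.3) has a unique local solution in $C^\alpha([0,\tau];H^s)$. The solution is locally Lipschitz in $u_0$. If $\phi_0=0$, then $v-u_0\in C([0,\tau];H^{s_0})$ whenever $(C_{\mu_*})$ holds, $s_0\le s+2\rho-1$ and $s_0<2s+3\rho-\frac32$.*

For example, let $w$ be a Brownian path and let the noise be white in space, with $\phi_k=1$ for $k\ne0$. Then (1.1) is locally well-posed in $L^2$ for $\beta>\frac7{12}$, whereas [1] requires $\beta>\frac34$.

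The exponent $\mu_*$ is optimal for all values of the parameters.

**Theorem 2 (sharpness).** *Fix $\rho,\gamma,\sigma,s,s_0$ and $\frac12<\beta<1$. Let $\phi_{\pm2^j}=j^{-1}2^{-j\sigma}$ for $j\ge1$, and $\phi_k=0$ otherwise. There is a $(\rho,\gamma)$-irregular $w$ for which the following hold almost surely.*

*(a) If $s<-\lambda$ or $s_0>\min\{s+2\mu_*,\lambda,s+\lambda\}$, then $Y_{t,0}$ is unbounded from $H^s$ to $H^{s_0}$ for every rational $t>0$.*

*(b) If $s>|\lambda|$, then no nonzero $u_0\in H^s$ admits a solution of (1.3) in $C^\alpha([0,\tau];H^s)$, for any $\alpha>\frac12$ and $\tau>0$.*

Now let $\beta=\frac12$, $\rho>\frac12$ and $\sigma>0$. Fix $\alpha\in(1-\gamma,\frac12)$ and put
$$
J=\big(\max\{-\sigma,-\rho,\tfrac32-3\rho\},\ \sigma\big),\qquad s_g=-\min\{\rho,\ \gamma(3\rho-\tfrac32)\}.
$$
An *Itô solution* in $H^s$ is an adapted solution of (1.3) with locally $\alpha$-Hölder paths in $H^s$.

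**Theorem 3 (global well-posedness).** *Let $|s|<\sigma$ and $s>s_g$. For each $u_0\in H^s$ there is a unique global Itô solution. It depends continuously on $u_0$, in probability, in $C([0,T];H^s)$ for every $T$.*

We have $s_g=-\rho$ whenever $\rho\geq\frac{3\gamma}{6\gamma-2}$, and in particular whenever $\rho\ge\frac32$. Without noise the proof also reaches the endpoint, and it removes the restriction (1.5).

**Corollary 4.** *If $\phi=0$ and $\rho>\frac{3\gamma}{6\gamma-2}$, then (1.1) is globally well-posed in the whole local range $s\ge-\rho$.*

In Section 5 we construct the propagator $S_{t,r}$ of the linear Itô equation $dv=Y_{dt}v$. A *pathwise solution* is a function $v\in C^\alpha([0,\tau];H^a)$, for some $a\in J$, that satisfies the Young equation
$$
v_t=S_{t,0}u_0+\int_0^tS_{t,r}X_{dr}(v_r,v_r). \tag{1.6}
$$

**Theorem 5 (pathwise theory).** *(a) On a single event of probability one, the following holds for all $s\in J$ and $u_0\in H^s$. There is a unique maximal pathwise solution on an interval $[0,T_*)$. For some $\delta=\delta(s)>0$, all $\tau<T_*$ and all $a<s$,*
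$$
v\in C^\alpha([0,\tau];H^a),\qquad v-S_{\cdot,0}u_0\in C^\alpha([0,\tau];H^{s+\delta}).
$$
*Both are locally Lipschitz functions of $u_0\in H^s$. If $s>s_g$, then for each fixed $u_0$ this solution is almost surely the global Itô solution.*

*(b) Suppose $\phi_k\ne0$ for some $k\ne0$, and let $s\in J$. Then almost surely:*

- *for a residual set of $u_0\in H^s$, we have $v_t\notin H^s$ at every rational $t\in(0,T_*)$;*
- *for every rational $t>0$ there are trigonometric polynomials $u_0^j$ with rational coefficients such that $\|u_0^j\|_s\to0$ and the corresponding solutions satisfy $\|v^j_t\|_s\to\infty$.*

The data in the last statement form a countable set. So in the setting of Theorem 3 and part (b), no version of the Itô solution map is almost surely continuous at $0$ in $H^s$. A pathwise theory with $\varepsilon_0=0$ must either lose regularity or let the null set depend on the datum.

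Theorem 1 remains local in time, and the endpoints of $(C_{\mu_*})$ are not treated.

**Methods and credit.** The Young formulation comes from [1, 2]. We replace the random tensor estimate of [1] by estimates in Schatten classes, which Goldys and Peszat [6] used for linear stochastic flows. Theorem 3 uses the $I$-method of [5], adapted to modulated equations in [2, 3]. We apply it without rescaling. Theorem 5(b) is a dispersive relative of Skorokhod's example of a linear equation without a flow [10, §9.1.2].

## 2. Preliminaries

Constants may depend on the parameters, on $w$ and $\phi$, and on a time horizon $T$. We write $[f]_\alpha$ for the Hölder seminorm and $\|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha$. The operators $X_{t,r}$ and $Y_{t,r}$ are increments of paths, which we also call $X$ and $Y$.

**Young's inequality** [9, Chapter 4]. Let $E,F$ be Banach spaces, $Z\in C^\gamma(E)$ and $f\in C^\alpha(\mathcal L(E,F))$, with $\alpha+\gamma>1$. Then
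$$
\Big\|\int_r^tf\,dZ\Big\|\lesssim|t-r|^\gamma[Z]_\gamma\big(\|f\|_\infty+|t-r|^\alpha[f]_\alpha\big). \tag{2.1}
$$
This covers multilinear drivers, by taking $E$ to be a space of multilinear maps.

**Schatten classes.** Let $E=\mathfrak S^p$ be a Schatten class of operators between separable Hilbert spaces, with $2\le p<\infty$. Its norm dominates the operator norm. It is 2-uniformly smooth [7], and hence has type 2. Therefore, for $q\ge2$ and independent symmetric $Z_k$,
$$
\Big\|\sum_kZ_k\Big\|_{L^q(\Omega;E)}^2\lesssim\sum_k\|Z_k\|_{L^q(\Omega;E)}^2. \tag{2.2}
$$
Let $W_j$ be independent real Brownian motions and $F_j$ progressively measurable. The Burkholder inequality in 2-smooth spaces (see [8]) gives
$$
\Big\|\sup_{r\le t'\le t}\Big\|\sum_j\int_r^{t'}F_j\,dW_j\Big\|_E\Big\|_{L^q(\Omega)}^2\lesssim\int_r^t\sum_j\|F_j(t')\|_{L^q(\Omega;E)}^2\,dt'. \tag{2.3}
$$
The same holds when $E$ is a Hilbert space.

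**Trilinear sums.** For nonzero integers with $n_1+n_2+n_3=0$, write $L=\min|n_i|$ and $R=\max|n_i|$. Then $|\Phi_{t,r}(3n_1n_2n_3)|\lesssim|t-r|^\gamma L^{-\rho}R^{-2\rho}$. By Cauchy–Schwarz, for every $\eta>0$,
$$
\sum_{n_1+n_2+n_3=0}L^{-\frac12-\eta}\prod_{i=1}^3|c_i(n_i)|\lesssim\prod_{i=1}^3\|c_i\|_{\ell^2}. \tag{2.4}
$$

**Lemma 2.1** ([2]). *Let $s\ge-\rho$, $0\le\delta\le2\rho-1$ and $\delta<s+3\rho-\frac32$. Then $X$ is $\gamma$-Hölder with values in the bounded bilinear maps $H^s\times H^s\to H^{s+\delta}$.*

*Proof.* Normalize to $\ell^2$ and divide by $|t-r|^\gamma$. The multiplier is $O(L^{1+s+\delta-\rho}R^{-2s-2\rho})$ if the output frequency is the smallest, and $O(R^{1+\delta-2\rho}L^{-s-\rho})$ otherwise. Both are $O(L^{1+\delta-s-3\rho})$, so (2.4) applies. ∎

## 3. Proof of Theorem 1

Put $b=\beta-\frac12\in(0,\frac12)$. For $k\ne0$, the Wiener integral $\int g\,dB_k$ is a centered complex Gaussian of variance $c_\beta\|g\|_{\dot H^{-b}(\mathbb R)}^2$; see [1, §3.1].

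Let $\chi_h=h^{-1}\mathbf 1_{[0,h]}$, so that $|\hat\chi_h(y)|\lesssim\min(1,|hy|^{-1})$. Plancherel's theorem and scaling give
$$
\|g\|_{\dot H^{-b}}^2=c_b\int_0^\infty h^{2b-1}\|g*\chi_h\|_{L^2}^2\,dh,\qquad \|g*\chi_h\|_{L^2}\lesssim h^{-b}\|g\|_{\dot H^{-b}}. \tag{3.1}
$$

**Lemma 3.1.** *Let $0<\mu<\mu_*$ and $\kappa=(1-\gamma)\mu/\rho$. Then $\kappa<b$ and*
$$
\|\mathbf 1_{[r,t]}e^{i\xi w}\|_{\dot H^{-b}}\lesssim\langle\xi\rangle^{-\mu}|t-r|^{\beta-\kappa}.
$$

*Proof.* The definition of $\mu_*$ gives $\kappa<b$ and $\mu<\rho$. Interpolating (1.2) with $|\Phi_{t,r}|\le|t-r|$ gives
$$
|\Phi_{t,r}(\xi)|\lesssim\langle\xi\rangle^{-\mu}|t-r|^{1-\kappa}.
$$
Let $g=\mathbf 1_{[r,t]}e^{i\xi w}$ and $l=t-r$. Each value of $g*\chi_h$ is $h^{-1}$ times the integral of $e^{i\xi w}$ over an interval of length at most $\min(h,l)$. The support of $g*\chi_h$ has length at most $h+l$. By (3.1),
$$
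\|g\|_{\dot H^{-b}}^2\lesssim\langle\xi\rangle^{-2\mu}\Big(l\int_0^lh^{2b-1-2\kappa}dh+l^{2-2\kappa}\int_l^\infty h^{2b-2}dh\Big)\lesssim\langle\xi\rangle^{-2\mu}l^{1+2b-2\kappa}.\qquad∎
$$

**Part (a).** The inequalities in $(C_{\mu_*})$ are strict, so $(C_\mu)$ holds for some $\mu\in(0,\mu_*)$. Write $k=n-m\ne0$ and $R=\max(|n|,|m|)$. Then $|n^3-m^3|\sim|k|R^2$. By Lemma 3.1 and Gaussianity, for finite $p$,
$$
\frac{|n|^{s_0}}{|m|^s}\|Y_{t,r}(n,m)\|_{L^p(\Omega)}\lesssim|t-r|^{\beta-\kappa}|k|^\sigma|\phi_k|\cdot\frac{|n|^{s_0}}{|m|^s|k|^{\sigma+\mu}R^{2\mu}}.
$$
Two of $|n|,|m|,|k|$ are comparable to $R$, and the third lies in $[1,2R]$. So the last fraction is $O(R^{-\varepsilon})$, where
$$
\varepsilon=\min\{s+2\mu-s_0,\ \sigma+3\mu-s_0,\ s+\sigma+3\mu,\ s+\sigma+3\mu-s_0\}>0.
$$

Take $p>\max(2,1/\varepsilon)$ and $E=\mathfrak S^p(H^s,H^{s_0})$. Write $Y_{t,r}=\sum_{k\ge1}Z_k$, where $Z_k$ consists of the two diagonals $n-m=\pm k$. The $Z_k$ are independent and symmetric. The Schatten norm of a single diagonal is the $\ell^p$ norm of its normalized entries. Hence
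$$
\|Z_k\|_{L^p(\Omega;E)}\lesssim|t-r|^{\beta-\kappa}|k|^\sigma|\phi_k|\Big(\sum_{m\ne0}|m|^{-\varepsilon p}\Big)^{1/p}.
$$
Now (2.2) gives $\|Y_{t,r}\|_{L^p(\Omega;E)}\lesssim|t-r|^{\beta-\kappa}$. Since $p$ can be arbitrarily large and $\beta-\kappa>\frac12$, Kolmogorov's criterion proves (a).

**Part (b).** If $|s|<\lambda$, then $(C_{\mu_*})$ holds with $s_0=s$. The zero mode of the noise adds $\phi_0(B_0(t)-B_0(r))\mathrm{Id}$ to $Y_{t,r}$. So $Y\in C^{\gamma_0}\mathcal L(H^s)$ for some $\gamma_0>\frac12$, whatever $\phi_0$ is.

Choose $\frac12<\alpha<\min(\gamma,\gamma_0)$. By (2.1) and Lemma 2.1, in the norm of $C^\alpha([0,\tau];H^s)$ with $\tau\le1$,
$$
\Big\|\int_0^\cdot X_{dr}(v,v')\Big\|\lesssim\tau^{\gamma-\alpha}\|v\|\|v'\|,\qquad\Big\|\int_0^\cdot Y_{dr}v\Big\|\lesssim\tau^{\gamma_0-\alpha}[Y]_{\gamma_0}\|v\|.
$$
The contraction principle gives existence and Lipschitz dependence. The same bounds on successive short intervals give uniqueness. The smoothing statement follows by inserting Lemma 2.1 and part (a) into (1.3). ∎

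## 4. Proof of Theorem 2

Catellier and Gubinelli [4] proved that a fractional Brownian path of index $H$ is almost surely $(\rho',\frac12)$-irregular for every $\rho'<\frac1{2H}$. Interpolate this bound, with weight $2(1-\gamma)$, against $|\Phi_{t,r}|\le|t-r|$. It follows that
$$
\text{the path is }(\rho',\gamma)\text{-irregular for every }\rho'<(1-\gamma)/H. \tag{4.1}
$$

**Lemma 4.1.** *Let $\bar\mu>\mu_*$, and let $\mathcal A_1,\mathcal A_2,\dots$ be unbounded subsets of $\mathbb N$. There is a $(\rho,\gamma)$-irregular $w$ such that, for all $i$ and all $t>0$,*
$$
\sup_{\xi\in\mathcal A_i}\xi^{\bar\mu}\,\|\mathbf 1_{[0,t]}e^{i\xi w}\|_{\dot H^{-b}}=\infty .
$$

*Proof.* Write $g=\mathbf 1_{[0,t]}e^{i\xi w}$.

*Case 1: $b\le1-\gamma$.* Here $\mu_*=\rho b/(1-\gamma)$. Note that $(1-\gamma)/\rho<1$. Choose $H'<H<(1-\gamma)/\rho$ with $b/H'<\bar\mu$. By (4.1), a typical fractional Brownian path $w$ of index $H$ is $(\rho,\gamma)$-irregular. It is also locally $H'$-Hölder.

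Let $h=c_t\xi^{-1/H'}$ with $c_t$ small. For $0\le y\le h$,
$$
\|g(\cdot-y)-g\|_{L^2}^2\le C_t\xi^2y^{2H'}+2y\le t/4.
$$
Thus $\|g*\chi_h\|_{L^2}\ge\sqrt t/2$. By (3.1), $\|g\|_{\dot H^{-b}}\gtrsim_t\xi^{-b/H'}$, which suffices.

*Case 2: $b>1-\gamma$.* Here $\mu_*=\rho$. Choose a non-integer $\rho_1\in(\rho,\bar\mu)$ and let $d=\lceil\rho_1\rceil$. By (4.1) there is a $(d+2,\gamma)$-irregular path $z$ with $z(0)=0$. By Fourier inversion, its occupation measure on $[r,t]\subset[0,T]$ has a density $\ell_{t,r}$ with $\|\ell_{t,r}\|_{C^d}\lesssim|t-r|^\gamma$. This density is supported in the compact set $z([0,T])$.

Choose a sequence with $\xi_{j+1}\ge2\xi_j$ and $\sum_j\xi_j^{-\rho_1}\le\frac12$ that meets each $\mathcal A_i$ infinitely often. Put
$$
G(y)=y+\sum_j\xi_j^{-\rho_1-1}\sin(\xi_jy),\qquad w=G^{-1}\circ z.
$$
We have $\frac12\le G'\le\frac32$, and $G\in C^d$ because $d<\rho_1+1$. Hence $F_{t,r}(\xi)=\int e^{i\xi y}\ell_{t,r}(G(y))\,dy$ satisfies
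$$
|F_{t,r}(\xi)|\lesssim|t-r|^\gamma\langle\xi\rangle^{-d},\qquad F_{t,0}(0)\ge2t/3.
$$
The occupation formula and the substitution $x=G(y)$ show that the function (1.2) of $w$ is
$$
\Phi_{t,r}(\xi)=F_{t,r}(\xi)+\tfrac12\sum_j\xi_j^{-\rho_1}\big(F_{t,r}(\xi+\xi_j)+F_{t,r}(\xi-\xi_j)\big).
$$
Splitting the sum at $\xi_j=|\xi|/2$ shows that $w$ is $(\rho_1,\gamma)$-irregular. Since $|\xi_j-\xi_i|\ge\xi_j/2$ for $i\neq j$, we also get
$$
\Phi_{t,0}(\xi_j)=\tfrac12\xi_j^{-\rho_1}F_{t,0}(0)+O(\xi_j^{-d}).
$$
Pairing $g$ with a test function equal to $1$ on $[0,t]$ gives $|\Phi_{t,0}(\xi)|\lesssim_t\|g\|_{\dot H^{-b}}$. As $\rho_1<\min(d,\bar\mu)$, the lemma follows. ∎

**Part (a).** Consider the following sequences of matrix positions, indexed by $j$. Apply Lemma 4.1 to the corresponding sets of values $|n^3-m^3|$. For each $t>0$, the standard deviation of $|n|^{s_0}|m|^{-s}Y_{t,0}(n,m)$ then has the stated lower bound along a subsequence.

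| $(n,m)$ | lower bound |
|---|---|
| $(j+2,\ j)$ | $j^{\,s_0-s-2\bar\mu}$ |
| $(2^j+m,\ m)$, for each fixed $m\ge1$ | $j^{-1}2^{j(s_0-\sigma-3\bar\mu)}$ |
| $(1,\ 2^j+1)$ | $j^{-1}2^{j(-s-\sigma-3\bar\mu)}$ |
| $(2^{j+1},\ 2^j)$ | $j^{-1}2^{j(s_0-s-\sigma-3\bar\mu)}$ |

Under the hypothesis of (a), one of these bounds tends to infinity if $\bar\mu$ is close to $\mu_*$. A Gaussian sequence $(G_j)$ with unbounded variances is almost surely unbounded, because $\mathbb P(\sup_j|G_j|\le K)\le\inf_j\mathbb P(|G_j|\le K)=0$. This proves (a).

**Part (b).** Let $\eta=(s-|\lambda|)/2$, and require also $3(\bar\mu-\mu_*)<\eta$. By the second row of the table, almost surely
$$
\sup_j2^{j(\lambda+\eta)}|Y_{t,0}(2^j+m,m)|=\infty\quad\text{for all }m\ge1\text{ and all rational }t>0. \tag{4.2}
$$
By Theorem 1(a), $Y$ is $\gamma_0$-Hölder from $H^{|\lambda|+\eta/2}$ to $H^{\lambda-\eta/2}$ for some $\gamma_0>\frac12$. In particular (1.3) makes sense for $v\in C^\alpha H^s$.

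Suppose $v$ is such a solution with $u_0\ne0$. Choose $m\ge1$ and a rational $t>0$ such that $\hat v_r(m)\ne0$ on $[0,t]$. Let $\alpha'=\min(\alpha,\gamma,\gamma_0)>\frac12$, and take the $n$-th Fourier coefficient of (1.3) with $n=2^j+m$ large.

The contributions of $v-u_0$ and of the $X$-integral are $O(n^{-s})$ in $C^{\alpha'}$, and $s\ge\lambda+\eta$. Apart from column $m$, the $n$-th row of $Y$ involves only columns $m'$ with $|m'|\ge n/4$. The projection of $v$ onto those frequencies is $O(n^{-3\eta/2})$ in $C^\alpha H^{|\lambda|+\eta/2}$. So those columns contribute $O(n^{-\lambda+\eta/2-3\eta/2})$. It follows that
$$
\Psi_j=\int_0^\cdot\hat v_r(m)\,Y_{dr}(n,m)\quad\text{satisfies}\quad\|\Psi_j\|_{C^{\alpha'}}=O(n^{-\lambda-\eta}).
$$
By associativity of the Young integral and (2.1),
$$
Y_{t,0}(n,m)=\int_0^t\hat v_r(m)^{-1}\,d\Psi_j(r)=O(n^{-\lambda-\eta}).
$$
This contradicts (4.2). ∎

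## 5. White noise: the pathwise construction

From now on $\beta=\frac12$, $\rho>\frac12$, $\sigma>0$ and $\alpha\in(1-\gamma,\frac12)$. Write $\mathcal W=\sum_{j\in\mathbb Z}q_j(x)W_j(t)$ with independent real Brownian motions $W_j$, where
$$
q_0=\phi_0,\qquad q_k=\sqrt2\,\mathrm{Re}(\phi_ke_k),\qquad q_{-k}=-\sqrt2\,\mathrm{Im}(\phi_ke_k)\quad(k\ge1).
$$
Let $(\mathcal F_t)$ be their completed filtration. Then $Y_{dt}=\sum_jA_j(t)\,dW_j$, where $A_j(t)f=U_t^{-1}\Pi(q_jU_tf)$. The ratio $|n|/|m|$ of two nonzero frequencies with $|n-m|=k$ is at most $1+k$. Therefore
$$
\sum_j\sup_t\|A_j(t)\|_{\mathcal L(H^a)}^2\lesssim\sum_k\langle k\rangle^{2\sigma}|\phi_k|^2<\infty\qquad(|a|\le\sigma). \tag{5.1}
$$

For $f\in H^a$, let $S_{t,r}f$ be the solution of $dv=\sum_jA_jv\,dW_j$ with $v_r=f$. Let $P_M$ be the projection onto $0<|n|\le M$, and define $S^M$ in the same way from $A_j^M=P_MA_jP_M$. Put $\Delta_T=\{0\le r\le t\le T\}$.

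**Proposition 5.1.** *There is a version of $S$ such that almost surely, for all $T$ and all $-\sigma<a<a'<\sigma$,*
$$
S\in C^\alpha\big(\Delta_T;\mathcal L(H^{a'},H^a)\big),\qquad S_{t,t}=\mathrm{Id},\qquad S_{t,r'}S_{r',r}=S_{t,r}.
$$
*The same holds for $S^M$, and $S^M\to S$ in probability in each of these spaces.*

*Proof.* Fix $a<a'$ and $p>\max\{2,1/(a'-a)\}$. The embedding $\iota:H^{a'}\to H^a$ belongs to $E=\mathfrak S^p(H^{a'},H^a)$. Left multiplication by $A_j(t)$ is strongly continuous in $t$ on $E$, with norm at most $\|A_j(t)\|_{\mathcal L(H^a)}$. By (2.3) and (5.1), Picard iteration solves
$$
S_{t,r}=\iota+\sum_j\int_r^tA_j(t')S_{t',r}\,dW_j(t')
$$
in $L^q(\Omega;E)$ for every $q\ge2$, and $\|S_{t,r}-S_{t',r}\|_{L^q(\Omega;E)}\lesssim|t-t'|^{1/2}$.

For $r<r'\le t$, the difference $S_{t,r}-S_{t,r'}$ solves the same linear equation from time $r'$, with initial value $S_{r',r}-\iota$. Gronwall's inequality gives $\|S_{t,r}-S_{t,r'}\|_{L^q(\Omega;E)}\lesssim|r-r'|^{1/2}$. The two-parameter Kolmogorov criterion now bounds all moments of $\|S\|_{C^{\alpha'}(\Delta_T;E)}$ for $\alpha<\alpha'<\frac12$. These bounds hold for $S^M$ as well, uniformly in $M$.

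Applied to a fixed $f$, the operator solution solves the vector equation. By uniqueness, the constructions for different rational pairs $(a,a')$ agree, and these pairs suffice. For fixed $r\le r'$, both $t\mapsto S_{t,r'}S_{r',r}f$ and $t\mapsto S_{t,r}f$ solve the vector equation from time $r'$, with the same $\mathcal F_{r'}$-measurable datum. So they agree almost surely. Continuity extends the flow identity to all times and all $f$.

Finally, (2.3) and Gronwall's inequality give
$$
\|S^M_{t,r}-S_{t,r}\|_{L^q(\Omega;E)}^2\lesssim\int_r^t\sum_j\|(A_j^M-A_j)(t')S_{t',r}\|_{L^q(\Omega;E)}^2\,dt'.
$$
Since $A_j^M\to A_j$ strongly and boundedly, $(A_j^M-A_j)Z\to0$ in $E$ for each $Z\in E$. So the right side tends to $0$ by dominated convergence. Convergence at each $(t,r)$, together with the uniform $C^{\alpha'}$ bounds, gives convergence in probability in $C^\alpha$. ∎

In the rest of this section we fix a sample for which the almost sure statements of Proposition 5.1 hold. On an interval $[t_0,t_0+\tau]\subset[0,T]$ define
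$$
D_t(v,v')=\int_{t_0}^tS_{t,r}X_{dr}(v_r,v'_r).
$$

**Lemma 5.2.** *For each compact $J'\subset J$ there is $\delta>0$ such that, for $a\in J'$,*
$$
\|D(v,v')\|_{C^\alpha H^{a+\delta}}\le C\tau^{\gamma-\alpha}\|v\|_{C^\alpha H^{a-\delta}}\|v'\|_{C^\alpha H^{a-\delta}}. \tag{5.2}
$$
*The constant $C$ depends only on $T$ and finitely many norms of $S$ and $X$.*

*Proof.* By Lemma 2.1, we can choose $\delta$ so that, for all $a\in J'$, we have $[a-\delta,a+4\delta]\subset J$ and $X$ maps $H^{a-\delta}\times H^{a-\delta}$ to $H^{a+4\delta}$. We only use its norm into $H^{a+3\delta}$. Note for later that $P_MX\to X$ in this norm.

The map $r\mapsto S_{t,r}\in\mathcal L(H^{a+3\delta},H^{a+2\delta})$ is $\alpha$-Hölder, uniformly in $t$. So (2.1) gives
$$
\Big\|\int_{t'}^tS_{t,r}X_{dr}(v_r,v_r')\Big\|_{a+2\delta}\lesssim|t-t'|^\gamma\|v\|_{C^\alpha H^{a-\delta}}\|v'\|_{C^\alpha H^{a-\delta}}.
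$$
The flow identity gives
$$
D_t-D_{t'}=(S_{t,t'}-\mathrm{Id})D_{t'}+\int_{t'}^tS_{t,r}X_{dr}(v_r,v'_r).
$$
Since $\|S_{t,t'}-\mathrm{Id}\|_{H^{a+2\delta}\to H^{a+\delta}}\lesssim|t-t'|^\alpha$, the bound follows. ∎

We now prove Theorem 5(a), apart from the identification with the Itô solution, which is in Section 6.

**Existence and uniqueness.** If $a\in J$ and $f\in H^a$, then $S_{\cdot,t_0}f\in C^\alpha H^{a-\delta}$. By (5.2), the map $v\mapsto S_{\cdot,t_0}f+D(v,v)$ is a contraction on a ball of that space. The time of existence depends on $f$ only through $\|f\|_a$, and is uniform for $t_0$ in bounded sets.

By the flow identity, solutions can be restarted and concatenated. Two solutions lie in a common space $C^\alpha H^a$, so (5.2) on successive short intervals shows that they agree. We obtain a unique maximal solution, and
$$
T_*<\infty\quad\Longrightarrow\quad\lim_{t\uparrow T_*}\|v_t\|_a=\infty\ \text{ for every }a\in J. \tag{5.3}
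$$

**Regularity.** Let $u_0\in H^s$ and $v\in C^\alpha H^a$ with $a<s$. The term $S_{\cdot,0}u_0$ lies in $C^\alpha H^{a'}$ for every $a'<s$. The integral in (1.6) gains $\delta$ derivatives, with one $\delta$ for $J'=[a,s]$. After finitely many substitutions in (1.6), we get $v\in C^\alpha H^{a'}$ for every $a'<s$. Then (5.2) at the index $s$ gives $D(v,v)\in C^\alpha H^{s+\delta}$.

**Stability.** Let $\tau<T_*$ and fix $a\in J$ with $a<s$. Divide $[0,\tau]$ into finitely many intervals on which the contraction applies to all data of $H^a$ norm at most $1+\sup_{t\le\tau}\|v_t\|_a$. We perturb the triple $(u_0,S,X)$, keeping the flow identity for $S$.

The integral $D$ is linear in each of $S,X,v,v'$. So the proof of (5.2), applied to differences, shows that the solution on the first interval is a locally Lipschitz function of the triple, with values in $C^\alpha H^{a-\delta}$. Now apply the regularity step to differences, using the equation from time $0$. This upgrades the target to $C^\alpha H^{a'}$ for each $a'<s$, and to $C^\alpha H^{s+\delta}$ for $D$.

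In particular, the value at the right endpoint is Lipschitz in $H^a$, and we can pass to the next interval. Thus all nearby triples have solutions on $[0,\tau]$, with Lipschitz dependence in the norms of Theorem 5(a). ∎

## 6. Global existence

Let $v^M$ solve the finite-dimensional Itô equation
$$
dv^M=P_MX_{dt}(v^M,v^M)+\sum_jA_j^Mv^M\,dW_j,\qquad v^M_0=P_Mu_0. \tag{6.1}
$$
On the range of $P_M$, the driver $X$ is $C^1$ in time. The nonlinearity is orthogonal to $v^M$ in $L^2$, so $v^M$ is global.

**Proposition 6.1.** *Let $0\le\ell\le\min(\rho,\sigma)$, $\ell<\gamma(3\rho-\frac32)$ and $u_0\in H^{-\ell}$. Then for every $T$,*
$$
\lim_{K\to\infty}\ \sup_M\ \mathbb P\Big(\sup_{t\le T}\|v^M_t\|_{-\ell}\ge K\Big)=0.
$$

*Proof.* Since $\ell\le\rho<2\gamma\rho$, we can choose $\nu$ and $\vartheta$ with
$$
\nu<\min\{2\rho,\ 3\rho-\tfrac32\},\qquad\ell<\vartheta<\gamma\nu.
$$
For $N\ge1$, let $I$ be the Fourier multiplier with symbol $\mathfrak m(n)=\min\{1,(N/|n|)^\ell\}$. Put $\|f\|_I=\|If\|_0$, so that $\|f\|_{-\ell}\le\|f\|_I\le N^\ell\|f\|_{-\ell}$. All constants below are independent of $M$ and $N$.

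*Step 1: three estimates.* Let $Q_{t,r}$ be the symmetrization of the trilinear form $\langle IX_{t,r}(f_1,f_2),If_3\rangle$. We claim that
$$
\sum_j\|A_j^M(t)f\|_I^2\lesssim\|f\|_I^2, \tag{6.2}
$$
$$
\|X_{t,r}(f_1,f_2)\|_I\lesssim|t-r|^\gamma\|f_1\|_I\|f_2\|_I, \tag{6.3}
$$
$$
|Q_{t,r}(f_1,f_2,f_3)|\lesssim N^{-\nu}|t-r|^\gamma\prod_i\|f_i\|_I. \tag{6.4}
$$
The bound (6.2) follows from $\mathfrak m(n+k)\le(1+|k|)^\ell\mathfrak m(n)$ and $\ell\le\sigma$.

For the other two, use the notation of (2.4). Since $\ell\le\rho$, the function $\mathfrak m(x)x^\rho$ is nondecreasing. The normalized multiplier in (6.3) is bounded by a constant times
$$
\Lambda:=L^{1-\rho}\mathfrak m(L)\,\mathfrak m(R)^{-2}R^{-2\rho}
$$
if the output frequency is the smallest, and by a constant times $R^{1-2\rho}L^{-\rho}\mathfrak m(L)^{-1}$ otherwise. Both expressions are at most $L^{1-3\rho}\mathfrak m(L)^{-1}\le L^{1-3\rho+\ell}$. Since $\ell<3\rho-\frac32$, (2.4) gives (6.3).

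The symbol of $Q_{t,r}$ is $-\frac i3\Phi_{t,r}(3n_1n_2n_3)\sum_{i}n_i\mathfrak m(n_i)^2$. It vanishes if $R\le N$. The two larger frequencies have opposite signs, and their moduli differ by $L$. Also $|(x\mathfrak m(x)^2)'|\lesssim\mathfrak m(L)^2$ for $x\ge L$. Hence $|\sum_in_i\mathfrak m(n_i)^2|\lesssim L\,\mathfrak m(L)^2$, and the normalized multiplier in (6.4) is $O(\Lambda\mathbf 1_{R>N})$. For $R>N$,
$$
\Lambda\le L^{1-\rho}N^{-2\rho}\quad(L\le N),\qquad\Lambda\le L^{1-3\rho+\ell}N^{-\ell}\quad(L>N).
$$
For small $\eta>0$, both bounds are at most $N^{-\nu}L^{-1/2-\eta}$. So (2.4) gives (6.4).

*Step 2: time regularity.* Write $v=v^M$ and $K=N^\vartheta$. Take $N$ so large that $N^\ell\|u_0\|_{-\ell}<K$. Define
$$
\theta=T\wedge\inf\{t:\|v_t\|_I\ge K\},\qquad Z_t=\sum_j\int_0^{t\wedge\theta}A_j^Mv\,dW_j.
$$
Hölder seminorms now refer to $\|\cdot\|_I$. By (6.2), (2.3) and Kolmogorov's criterion, $\mathbb E[Z]_\alpha\lesssim K$ on $[0,T]$.

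Let $\mathcal I\subset[0,\theta]$ be any interval of length at most $\tau\le1$, and put $y=\tau^\alpha[v]_{\alpha,\mathcal I}<\infty$. By (6.1), (6.3) and (2.1),
$$
y\le C\tau^\gamma K(K+y)+[Z]_\alpha.
$$
Choose $\tau$ by $C\tau^\gamma K=\frac12$, where we may assume $C\geq1$. Then $y\le K+2[Z]_\alpha$.

*Step 3: the energy increment.* By (6.4) and (2.1),
$$
\Big|\int_{\mathcal I}Q_{dr}(v,v,v)\Big|\lesssim N^{-\nu}\tau^\gamma K^2(K+y)\lesssim N^{-\nu}K(K+[Z]_\alpha).
$$
We can cover $[0,\theta]$ by $O(K^{1/\gamma})$ such intervals. Therefore
$$
\mathbb E\sup_{t\le\theta}\Big|\int_0^tQ_{dr}(v,v,v)\Big|\lesssim N^{-\nu}K^{2+1/\gamma}.
$$
Itô's formula and (6.2) yield
$$
\mathbb E\|v_{t\wedge\theta}\|_I^2\le N^{2\ell}\|u_0\|_{-\ell}^2+CN^{-\nu}K^{2+1/\gamma}+C\int_0^t\mathbb E\|v_{r\wedge\theta}\|_I^2\,dr.
$$
By the inequalities of Gronwall and Chebyshev,
$$
\mathbb P\Big(\sup_{t\le T}\|v_t\|_{-\ell}\ge K\Big)\lesssim N^{2(\ell-\vartheta)}\|u_0\|_{-\ell}^2+N^{\vartheta/\gamma-\nu}.
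$$
Both exponents are negative. ∎

### Proof of Theorem 3 and of the last assertion of Theorem 5(a)

Choose $\ell\ge0$ with $\max(-\sigma,s_g)<-\ell<s$. Then $-\ell\in J$ and Proposition 6.1 applies.

In finite dimensions $S^M_{t,r}=S^M_{t,0}(S^M_{r,0})^{-1}$. Variation of constants shows that $v^M$ solves (1.6) with the triple $(P_Mu_0,S^M,P_MX)$. By Proposition 5.1, along a subsequence these triples converge almost surely to $(u_0,S,X)$ in all the norms used in Section 5. By stability, $v^M$ converges to the pathwise solution $v$ in $C^\alpha([0,\tau];H^{-\ell})$ for every $\tau<T_*$.

On $\{T_*\le T\}$, (5.3) forces $\sup_{t\le T}\|v_t^M\|_{-\ell}\to\infty$ along the subsequence. By Fatou's lemma and Proposition 6.1, this has probability zero. So $T_*=\infty$ almost surely.

The limit $v$ is adapted. In (6.1), the Young integrals converge almost surely and the Itô integrals converge in probability. Hence $v$ solves (1.3).

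By (5.1), the linear Itô equation is well-posed in $H^s$. Thus, for fixed $u_0$, the process $S_{\cdot,0}u_0$ has paths in $C^\alpha H^s$, and $\mathbb E\sup_{t\le T}\|S_{t,0}u_0\|_s^2\lesssim\|u_0\|_s^2$. By Section 5, the remainder $v-S_{\cdot,0}u_0$ lies in $C^\alpha H^{s+\delta}$ and is pathwise continuous in $u_0$. So $v$ is an Itô solution in $H^s$, and it is continuous in probability with respect to $u_0$.

For uniqueness, let $v,\tilde v$ be Itô solutions with the same datum, and take $\alpha'\in(1-\gamma,\alpha)$. Stop both when one of their $C^{\alpha'}([0,t];H^s)$ norms reaches a level $K$. Let $z$ be the stopped difference, and suppose $z=0$ on $[0,t_0]$. Let $\|z\|$ be its norm in $L^q(\Omega;C^{\alpha'}([t_0,t_0+\tau];H^s))$ with $q$ large. Then (2.1), (2.3) and Kolmogorov's criterion give
$$
\|z\|\le C\big(K\tau^{\gamma-\alpha'}+\tau^{1/2-\alpha'}\big)\|z\|.
$$
So $z=0$ on successive intervals of a fixed length. Letting $K\to\infty$ finishes the proof. ∎

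### Proof of Corollary 4

The hypothesis says that $\rho<\gamma(3\rho-\frac32)$, and $\sigma$ may be taken arbitrarily large. By Theorem 3, only $s=-\rho$ remains.

Apply Proposition 6.1 with $\ell=\rho$. The probabilities are now $0$ or $1$, so $v^M$ is bounded in $C([0,T];H^{-\rho})$ uniformly in $M$. Let $v\in C^\gamma H^{-\rho}$ be the local solution given by Lemma 2.1 and the contraction argument of Section 3. Then
$$
v^M-v=(P_M-\mathrm{Id})v+P_M\int_0^\cdot X_{dr}(v^M-v,\ v^M+v).
$$
The first term tends to $0$ in $C^\alpha H^{-\rho}$, because $\alpha<\gamma$. By (2.1) on successive short intervals, $v^M\to v$ on compact subintervals of the lifespan of $v$. So $\|v_t\|_{-\rho}$ stays bounded on bounded intervals, and $v$ is global. ∎

## 7. The loss of regularity is unavoidable

A toy system shows the mechanism. If $dy_n=iny_n\,dt$ and $dx_n=y_n\,dW$ for $n\ge1$, the solution operator at time $2\pi$ has the entries $\int_0^{2\pi}e^{inr}dW(r)$. These are i.i.d. Gaussians, so they are unbounded. Dispersion can thus produce infinitely many independent noises from one. The next proposition establishes this for the full propagator.

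**Proposition 7.1.** *Suppose $\phi_k\ne0$ for some $k\ge1$. Fix $t>0$ and let $\zeta_n=\langle S_{t,0}e_n,e_n\rangle_{L^2}$. Then $\sup_{n\ge1}|\zeta_n|=\infty$ almost surely.*

*Proof.* Call $h=(h_j)$ a *control* if it is deterministic, real, bounded and measurable on $[0,t]$, with finitely many nonzero components. Put
$$
\mathcal E(h)=\exp\Big(\sum_j\int_0^th_j\,dW_j-\tfrac12\|h\|_{L^2}^2\Big),\qquad A^h(r)=\sum_jh_j(r)A_j(r).
$$
The variables $\mathcal E(h)$ span a dense subspace of $L^2(\mathcal F_t)$. By Itô's product rule, $\mathbb E[\mathcal E(h)S_{r,0}e_n]$ solves the ordinary differential equation $\dot f=A^hf$ with $f(0)=e_n$. Hence
$$
\mathbb E[\mathcal E(h)\zeta_n]=\sum_{d\ge0}\int_{0<r_1<\dots<r_d<t}\langle A^h(r_d)\cdots A^h(r_1)e_n,e_n\rangle\,dr. \tag{7.1}
$$

*Step 1: resonant controls.* Fix $\Gamma>0$ and let $\omega_n=(n+k)^3-n^3$. Define the control $h^n$ by
$$
h^n_k+ih^n_{-k}=\sqrt2\,\Gamma\phi_k^{-1}e^{i\omega_nw},
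$$
with all other components zero. Then $\sum_jh_j^nq_j=2\Gamma\cos(kx+\omega_nw)$. The $h^n$ are uniformly bounded, and $h^n\rightharpoonup0$ in $L^2$ by (1.2).

*Step 2: averaging.* We claim that, for every control $g$,
$$
\lim_{n\to\infty}\mathbb E[\mathcal E(g+h^n)\zeta_n]=e^{\phi_0\int_0^tg_0}\cosh(\Gamma t). \tag{7.2}
$$
The $d$-th term of (7.1) is bounded by $(Ct)^d/d!$ uniformly in $n$. So we may take the limit term by term.

For large $n$, this term is a sum over closed walks $n+j_0,\dots,n+j_d$ with $j_0=j_d=0$, where each step is labelled by $g$ or $h^n$. The set of labelled sequences $(j_i)$ is finite and independent of $n$. Each walk contributes the integral of a product $\prod_i\psi_i(r_i)e^{i\xi_i(n)w(r_i)}$, with $\psi_i$ bounded and independent of $n$. The frequencies $\xi_i(n)$ are as follows.

- A $g$-step from $n+j$ to $n+j'$ has frequency $(n+j)^3-(n+j')^3$. If $j=j'$, this vanishes and the amplitude is $\phi_0g_0$. Otherwise its modulus tends to infinity.
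- An $h^n$-step between $n+j$ and $n+j+k$ has amplitude $\Gamma$ and frequency $\pm3kj(2n+j+k)$. This vanishes if $j=0$. Otherwise its modulus tends to infinity.

If some $|\xi_i(n)|\to\infty$, then $\prod_ie^{i\xi_i(n)w(r_i)}\to0$ weak-$*$ in $L^\infty([0,t]^d)$. To see this, test on boxes and use (1.2). Such walks contribute nothing in the limit.

The remaining walks stay in $\{n,n+k\}$. Their sum is the series for the upper left entry of the propagator generated by
$$
\phi_0g_0(r)\begin{pmatrix}1&0\\0&1\end{pmatrix}+\Gamma\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
This proves (7.2).

*Step 3: conclusion.* Let $\mathcal G=\exp(\phi_0W_0(t)-\frac12\phi_0^2t)>0$, so that $\mathbb E[\mathcal E(g)\mathcal G]=e^{\phi_0\int_0^t g_0}$. We have $\mathcal E(g)\mathcal E(h^n)=e^{\langle g,h^n\rangle}\mathcal E(g+h^n)$ and $\langle g,h^n\rangle\to0$.

By (5.1) with $a=0$, the $\zeta_n$ are bounded in $L^4(\Omega)$. So are the $\mathcal E(h^n)$. Therefore (7.2) and density imply
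$$
\mathcal E(h^n)\zeta_n\rightharpoonup\cosh(\Gamma t)\,\mathcal G\quad\text{weakly in }L^2(\mathcal F_t).
$$
Test this against the indicator of $\Omega_K=\{\sup_n|\zeta_n|\le K\}$. Since $\mathcal E(h^n)>0$ and $\mathbb E\,\mathcal E(h^n)=1$, we obtain
$$
\cosh(\Gamma t)\,\mathbb E[\mathbf 1_{\Omega_K}\mathcal G]\le K.
$$
The event $\Omega_K$ does not depend on $\Gamma$. Letting $\Gamma\to\infty$ gives $\mathbb P(\Omega_K)=0$ for every $K$. ∎

**Proof of Theorem 5(b).** Work on the event where Theorem 5(a) holds and Proposition 7.1 holds for all rational $t>0$. We have $\|S_{t,0}e_n\|_s\ge|\zeta_n|\,\|e_n\|_s$. So the ratio $\|S_{t,0}f\|_s/\|f\|_s$ is unbounded as $f$ ranges over the functions $\cos nx$ and $\sin nx$.

The set $\{f\in H^s:\|S_{t,0}f\|_s\le K\}$ is closed, because $S_{t,0}:H^s\to H^a$ is continuous for $a<s$. It has empty interior, since otherwise $S_{t,0}$ would be bounded on $H^s$. By Baire's theorem, for a residual set of $u_0$ we have $S_{t,0}u_0\notin H^s$ at every rational $t>0$. Since $v_t-S_{t,0}u_0\in H^s$, the first assertion follows.

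For the second, choose rational multiples $u_0^j$ of sines and cosines with $\|u_0^j\|_s\to0$ and $\|S_{t,0}u_0^j\|_s\to\infty$. By stability near the zero solution, $v^j$ exists on $[0,t]$ for large $j$, and $\|v_t^j-S_{t,0}u_0^j\|_s\to0$. Hence $\|v^j_t\|_s\to\infty$. ∎
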